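\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bW}{\mathbf{W}}

\begin{document}

\title{Two-lane order in the thermodynamic limit of a chiral particle model for pedestrian traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two opposite pedestrian streams in a corridor, with inertia, noise, social repulsion and a chirality force directed to the walker's right. The two-lane state of such systems is known from simulations and mean-field theories. We prove that it occurs for the many-particle dynamics itself. For a reciprocal, regularized version of the model of Bodrova, Al Najim and Brilliantov, the stationary fraction of walkers on the wrong side tends to zero in the thermodynamic limit, at every density and every positive noise strength. It suffices that chirality exceeds repulsion either pointwise or, for fast walkers, after integration along a passing trajectory. We also solve the model with its original forces in the limit of large, distinct walking speeds. For any strength of the repulsion, the order parameter tends to $(4/P)\ln\cosh(P/4)$, where $P$ is proportional to chirality, density and corridor width. In this limit any positive chirality sorts a sufficiently wide corridor.
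\end{abstract}

\maketitle

\section{Introduction}

Active particles driven in opposite directions tend to arrange themselves in lanes. This happens in the social force model of pedestrians \cite{HM}, in driven colloids \cite{DHL,KGW} and in binary active liquids \cite{BB}. Whether the lanes constitute a phase of the infinite system is a delicate question. For mirror-symmetric Brownian mixtures in two dimensions, simulations indicate that the order is lost in large systems \cite{GL,YJ}.

Pedestrians usually prefer one side when they pass each other. Bodrova, Al Najim and Brilliantov \cite{BAB} represented this preference by a chirality force of strength $\chi$. Their simulations show disordered, multi-lane and two-lane motion. Their qualitative theory, which contains fitted constants, gives two transition lines in terms of the density $\rho$. The disordered state ends at $\chi_*(\rho)$, which grows as $1/\rho$ at low density, and the two-lane state begins at $\chi_{**}=Q/\sqrt{\rho}$.

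The closest analytical results concern closed equations for the densities. Bacik, Bacik and Rogers \cite{BBR} developed a kinetic theory of lane nucleation, in which chirality tilts the emerging lanes. Burger, Hittmeir, Ranetbauer and Wolfram \cite{BHRW} formally derived a cross-diffusion system with side-stepping. They proved that its stationary profiles are monotone if they are uniform along the corridor, and they expected complete separation (``strong lanes'') for vanishing lateral diffusion. We know of no proof of macroscopic lane order for an off-lattice particle model with noise. The difficulty is that the stationary distribution is not a Gibbs measure and is not known.

In this study we give such a proof, with no closure or local-equilibrium assumption. The walls can balance the chirality force only if encounters between opposite walkers are rare. Rare encounters force the streams to occupy disjoint parts of the cross-section, and a monotonicity property of the pair distribution then excludes every arrangement but two lanes. We also obtain the order parameter exactly for fast walkers.

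Section 2 defines the model. Section 3 introduces the order parameter and states the results, which are proved in Section 4. Section 5 compares them with Ref.~\cite{BAB}, and Section 6 concludes.

\section{Model}

There are $N=2n$ walkers of unit mass. The corridor has walls at $y=0$ and $y=L$ and is periodic in $x$, with length $L_x=\alpha L$. The density is $\rho=N/(\alpha L^2)$. Half of the walkers head in the positive $x$-direction ($s_i=1$, written $i\in+$) and half in the negative one ($s_i=-1$). Pairs with $s_i=s_k$ are called \emph{like}, the others \emph{unlike}. With $\bw_i=\bv_i-\bv_i^{\rm des}$, the equations of motion are
\begin{equation}\label{eom}
d\br_i=\bv_i\,dt,\qquad d\bv_i=(-\bw_i/\tau+\bF_i)\,dt+\sigma\,d\bW_i,
\end{equation}
where the $\bW_i$ are independent planar Brownian motions, $\sigma>0$, and
\[
\bF_i=F^{\rm wall}(y_i)\be_y+\sum_{k\ne i}\bF_{ik},\qquad F^{\rm wall}(y)=b(y)-b(L-y).
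\]
We write $\br_{ik}=\br_i-\br_k$ (nearest periodic image), $d=|\br_{ik}|$ and $\be_{ik}=\br_{ik}/d$. Other differences are denoted in the same way.

\paragraph{Original forces}
In Ref.~\cite{BAB}, $b(y)=(U_0/\Delta L)e^{-y/\Delta L}$ and
\begin{equation}\label{orig}
\begin{split}
\bF_{ik}={}&\tfrac12 f(d)(1-\be_{ik}\cdot\mathbf{c}_i)\,\be_{ik}\\
&+\chi\,\Theta(D-d)\,\Theta(-\bv_i\cdot\bv_k)\,\Theta(-\br_{ik}\cdot\bv_{ik})\,\mathbf{c}_i\times\be_z .
\end{split}
\end{equation}
Here $\mathbf{c}_i=\bv_i/|\bv_i|$, $f(d)=Ae^{(2R-d)/B}$, and $\Theta$ is the step function. We take $\chi>0$; the other sign follows by reflection.

\paragraph{Reciprocal model}
At finite speed we take $\bv_i^{\rm des}=s_iv_0\be_x$ and
\begin{equation}\label{recip}
\begin{split}
\bF_{ik}=\omega_{ik}\Big[&\frac{\theta(\bw_{ik})}{2}f(d)\Big(1-\frac{s_i-s_k}{2}\,\frac{x_{ik}}{d}\Big)\be_{ik}\\
&-\chi\,\frac{s_i-s_k}{2}\,\kappa(s_i\br_{ik})\,\ind_{\{|\bw_{ik}|\le2w_*\}}\,\be_y\Big].
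\end{split}
\end{equation}
This differs from Eq.~\eqref{orig} in three ways.

First, the angular factors use the desired directions, and the anisotropy factor is averaged over the two members of a pair. Thus $\bF_{ki}=-\bF_{ik}$. For like pairs, $\bF_{ik}=\beta_{ik}\br_{ik}$ with $\beta_{ik}=\beta_{ki}\ge0$.

Second, an opposite walker who has just been passed retains a weight $\vartheta\in(0,1]$, which may be arbitrarily small. A reduced weight behind the walker is also used in Ref.~\cite{HM}. Inside the disc $|\br|<D$ we set $\kappa=1$ for $x<0$ and $\kappa=\vartheta$ for $x\ge0$. Outside it $\kappa=0$.

Third, there are cutoffs. The repulsion $f\ge0$ is any continuous function on $[0,D_0]$, with $D_0<D$, and vanishes beyond $D_0$. The smooth even function $\theta\in[0,1]$ equals one for $|\bw|\le w_*$ and is supported in $|\bw|<2w_*$. The factor $\omega_{ik}$ saturates the forces in overcrowded regions. With $\bz_j=\br_j+\tau\bw_j$,
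\[
m(\br)=\sum_j e^{-\sqrt{1+|\br-\bz_j|^2/\ell_0^2}},\qquad
\omega_{ik}=\Omega\Big(\frac{m(\bz_i)+m(\bz_k)}{m_*}\Big),
\]
where the sum includes periodic images. The function $\Omega$ is smooth and nonincreasing, with $\Omega(s)=1$ for $s\le1$ and $\Omega(s)=2/s$ for $s\ge3$. The constants $w_*$ and $m_*$ may be as large as one wishes.

Walker $i$ interacts with at most $Cm(\bz_i)$ others, and $\omega_{ik}\le3m_*/m(\bz_i)$. Hence $\sum_k|\bF_{ik}|\le F_0$, with $F_0$ independent of $N$, $L$ and $v_0$. Finally, we replace $b$ by $\min(b,F_w)$, where $F_w>F_0$ is any constant.

\section{Phase diagram}

Both models have a unique stationary state (Section 4.1), and $\E$ denotes the average in it. Let $y_{\rm med}$ be a median of $y_1,\dots,y_N$. We use the order parameter
\begin{equation}
\Phi=\frac1N\sum_i s_i\,{\rm sgn}(y_{\rm med}-y_i).
\end{equation}
It is close to zero for a mixed crowd and for many narrow alternating lanes. It equals one exactly when a straight line separates the streams, with each on its own right-hand side.

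Let $\mathcal I$ be the fraction of the $n^2$ pairs $i\in+$, $k\in-$ that have $y_i>y_k$. If $j$ walkers of each stream are on the wrong side of the median, then $\Phi=1-2j/n$ and $\mathcal I\ge j^2/n^2$. Therefore
\begin{equation}\label{inv}
0\le1-\Phi\le2\sqrt{\mathcal I}.
\end{equation}

On a straight passing trajectory with offset $y$, the lateral impulses of repulsion and chirality are proportional to $I(y)$ and $\chi(1+\vartheta)\sqrt{D^2-y^2}$. We define
\begin{equation}\label{chic}
I(y)=\frac12\int f(d)\frac{|y|}{d}\,dx,\qquad
\chi_c=\sup_{|y|\le D_0}\frac{I(y)}{(1+\vartheta)\sqrt{D^2-y^2}},
\end{equation}
where $d=\sqrt{x^2+y^2}$.

\begin{theorem}\label{main}
In the reciprocal model assume one of the following:
\begin{enumerate}
\item[(a)] $\vartheta\chi>\max f$, with any $v_0>0$ and $\ell_0>0$;
\item[(b)] $\chi>\chi_c$, $\ell_0\ge\ell_c$ and $v_0\ge v_c(\ell_0)$, for certain finite thresholds $\ell_c$ and $v_c$ that do not depend on $\rho$, $\alpha$ or $L$.
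\end{enumerate}
Let $L\to\infty$ at any fixed $\rho>0$ and $\alpha>0$. Then $\E\,\mathcal I\to0$ and $\E\,\Phi\to1$. The mean velocity of each stream differs from its desired velocity by $O(1/L)$.
\end{theorem}

The second result describes the onset of order. Put
\begin{equation}\label{P}
P=\frac{\pi\chi D^2\rho L}{\sigma^2\tau}.
\end{equation}

\begin{theorem}\label{fast}
Take the original forces \eqref{orig}, with any $A\ge0$. Let $\bv_i^{\rm des}=v_0\xi_i\be_x$, where the $\xi_i$ are distinct nonzero numbers of sign $s_i$. As $v_0\to\infty$, the stationary law of $(y_1,\dots,y_N)$ converges to the Gibbs measure \eqref{gibbs} below. In this measure, the probability that the $j$-th lowest walker has $s=1$ is nonincreasing in $j$.

If subsequently $L\to\infty$ at fixed $\rho$ and $\alpha$, with $\chi$ bounded and $P\to P_0\in[0,\infty]$, then in probability
\begin{equation}\label{cross}
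\Phi\to\frac{4}{P_0}\ln\cosh\frac{P_0}{4}.
\end{equation}
The right-hand side is read as $0$ at $P_0=0$ and as $1$ at $P_0=\infty$.
\end{theorem}

\section{Rigorous theory}

We choose units with $\tau=1$ and put $T=\sigma^2/2$. The generator of Eq.~\eqref{eom} is $\cL$. Positive constants $c$ and $C$ do not depend on $L$. Note that $N$ is of order $L^2$.

\subsection{Stationary state and force balance}

In both models the pair forces are bounded at fixed $N$. By Girsanov's theorem the process inherits irreducibility and the strong Feller property from noninteracting Langevin particles. Let $V\ge0$ satisfy $V'=-F^{\rm wall}$, and put $\tilde y=y-L/2$. Then
\begin{equation}\label{lyap}
\begin{split}
\cL\sum_i\Big[2V(y_i)&+\tfrac12|\bw_i|^2+\tfrac12(\tilde y_i+w_{iy})^2\Big]\\
&=\sum_i\big[\tilde y_iF_{iy}-|\bw_i|^2+O(1+|\bw_i|)\big].
\end{split}
\end{equation}
Far outside the corridor the wall dominates the pair forces. The right-hand side is therefore at most $C_{N,L}-c\sum_i(|y_i|+|\bw_i|^2)$, uniformly in the desired speeds. The Lyapunov criterion \cite{MT} gives a unique stationary state and bounds these moments in it.

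Until Section 4.5 we work with the stationary reciprocal model, defined for all real times. There $|\bF_i|\le F:=F_0+F_w$, and
\begin{equation}\label{dz}
d\bz_i=(s_iv_0\be_x+\bF_i)\,dt+\sigma\,d\bW_i .
\end{equation}
Each $\bw_i$ is a stationary Ornstein--Uhlenbeck process plus a term bounded by $F$. It thus has Gaussian tails, uniformly in $L$.

Let $\bG_i$ be the force on $i$ from the walls and from unlike walkers. For an unlike pair define the encounter weight
\[
\varepsilon_{ik}=\omega_{ik}\ind_{\{d<D,\ |\bw_{ik}|\le2w_*\}}.
\]
It satisfies $|\bF_{ik}|\le C\varepsilon_{ik}$ and $\sum_k\varepsilon_{ik}\le C$.

\begin{lemma}\label{balance}
Under (a) or (b) there are smooth functions $X_{ik}$ of the state, with $|X_{ik}|\le C\varepsilon_{ik}$, such that
\begin{equation}\label{corr}
-F_{ik,y}+\cL X_{ik}\ge c\,\varepsilon_{ik}\qquad(i\in+,\ k\in-).
\end{equation}
Moreover,
\begin{equation}\label{rare}
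\E\sum_i|F^{\rm wall}(y_i)|+\E\sum_{i\in+,k\in-}\varepsilon_{ik}+\E\sum_i|\bG_i|\le CN/L .
\end{equation}
\end{lemma}

\begin{proof}
We use a corrector of the kind familiar from averaging theory. Let $g(\br)=\frac12f(d)(1-x/d)y/d$. We first find $\chi'\in[0,\chi)$ and a smooth $H$, compactly supported in $|\br|<D$, with
\begin{equation}\label{H}
g-\partial_xH\le\chi'\kappa .
\end{equation}
In case (a), take $H=0$ and $\chi'=\max f/\vartheta$.

In case (b), fix $\chi'\in(\chi_c,\chi)$ and $D_1\in(D_0,D)$. For any $\eta>0$ there is a smooth $\tilde g\ge\max(g,0)$, supported in $|\br|<D_1$, with $\int\tilde g\,dx\le I(y)+\eta$ for all $y$. Indeed, $g$ is discontinuous only at $d=0$ and $d=D_0$, and thin neighborhoods of these sets meet horizontal lines in uniformly small lengths. Likewise there is a smooth $\tilde\kappa$, compactly supported in $|\br|<D$, with $0\le\tilde\kappa\le\kappa$ and $\int\tilde\kappa\,dx\ge\int\kappa\,dx-\eta$ for $|y|\le D_1$. Let $\varrho(y)=\int\tilde g\,dx/\int\tilde\kappa\,dx$, extended by zero for $|y|>D_1$. For small $\eta$ we have $\varrho\le\chi'$. Then $H=\int_{-\infty}^x(\tilde g-\varrho\tilde\kappa)\,dx'$ has the required support and satisfies \eqref{H}.

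Put $X_{ik}=\omega_{ik}\theta(\bw_{ik})H(\br_{ik})/(2v_0)$. The derivatives of the kernel defining $m$ are bounded by multiples of that kernel, and $s|\Omega'|+s^2|\Omega''|\le C\Omega$. Equation \eqref{dz} therefore gives
\[
|\cL\omega_{ik}|\le(C_0v_0/\ell_0+C)\,\omega_{ik},\qquad
\sum_j|\nabla_{\bw_j}\omega_{ik}|\le C\omega_{ik}.
\]
Here $C_0$ depends only on $\Omega$, and $C$ does not depend on $v_0$, $\rho$ or $\alpha$. Also, $\cL\theta$ is bounded, and $\cL H=(2v_0\be_x+\bw_{ik})\cdot\nabla H$. Using \eqref{H}, we find
\[
-F_{ik,y}+\cL X_{ik}\ge\big[(\chi-\chi')\vartheta-C_1/\ell_0-C_2/v_0\big]\varepsilon_{ik},
\]
where $C_1$ depends only on $H$ and $\Omega$, and $C_2$ is independent of $v_0$, $\rho$ and $\alpha$. In case (a), $C_1=C_2=0$. In case (b), choose first $\ell_0$ and then $v_0$ large. This defines $\ell_c$ and $v_c$ and proves \eqref{corr}.

Next let $\zeta(y)$ be smooth, nondecreasing and odd about $L/2$, with $|\zeta|=1$ for $|\tilde y|\ge L/4$ and $\zeta'\le C/L$. Stationarity of $\sum_i[\zeta(y_i)w_{iy}+\int^{y_i}\zeta]$ gives
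\[
\E\sum_i\big[\zeta'(y_i)w_{iy}^2+\zeta(y_i)F_{iy}\big]=0.
\]
The first term is $O(N/L)$. So is the contribution of the pair forces, by reciprocity. Since $-\zeta F^{\rm wall}\ge|F^{\rm wall}|-Ce^{-cL}$, we obtain the first bound in \eqref{rare}.

By Eq.~\eqref{dz}, $\E\sum_{i\in+}F_{iy}=0$, and like forces cancel in this sum. Hence $\E\sum_{i\in+,k\in-}(-F_{ik,y})\le CN/L$. As $\E\,\cL X_{ik}=0$, inequality \eqref{corr} gives the second bound. The third follows from the first two.
\end{proof}

Since $\E\bw_i=\E\bF_i$, the bound \eqref{rare} already proves the last statement of Theorem~\ref{main}.

\subsection{Monotonicity of the pair distribution}

Consider the random profiles $\mu_\pm=n^{-1}\sum_{i\in\pm}\delta_{y_i/L}$. By \eqref{rare}, their mean mass outside $[0,1]$ is $O(1/L)$. Every sequence $L\to\infty$ thus has a subsequence on which $(\mu_+,\mu_-)$ converges in law to a pair of random probability measures on $[0,1]$. It suffices to prove $\E\,\mathcal I\to0$ along such a subsequence.

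\begin{lemma}\label{mono}
The limiting measures have densities $U_\pm$ with $\E\int U_\pm^2<\infty$. The function
\[
p(Y)=\E\int U_+(y+Y)\,U_-(y)\,dy
\]
is continuous, and $p(Y)\le Cp(0)$ for all $Y>0$.
\end{lemma}

\begin{proof}
Let $i$ run over one stream, and $k$ over the same or the other stream. Put $Y_{ik}=y_{ik}/L$ and $[X]=n^{-2}\E\sum_{i,k}X$. For $\psi\in C_c^\infty(\mathbb R)$ we claim that
\begin{equation}\label{virial}
[(\pi_i+\pi_k)\psi'(Y_{ik})]=L\,[(G_{ky}-G_{iy})\psi(Y_{ik})]+o(1),
\end{equation}
where
\[
\pi_i=T+F_{iy}w_{iy}+\tfrac12\sum_{j:\,s_j=s_i}\beta_{ij}y_{ij}^2 .
\]

To see this, write $z_i=y_i+w_{iy}$ and apply $\E\cL=0$ to a primitive of $\psi$ evaluated at $z_{ik}/L$. This gives
\[
L[(F_{iy}-F_{ky})\psi(z_{ik}/L)]+2T[\psi'(Y_{ik})]=o(1).
\]
By Taylor's formula,
\[
L\psi\Big(\frac{z_{ik}}L\Big)=L\psi\Big(\frac{y_i-z_k}L\Big)+w_{iy}\psi'(Y_{ik})+O\Big(\frac{|\bw_i|^2+|\bw_k|^2}L\Big).
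\]
Multiply by $F_{iy}$ and sum over $i$. In the first term, group the like forces in pairs $(i,j)$ and expand once more. This produces the last part of $\pi_i$, with an error $O(1/L)$ in $[\,\cdot\,]$. In the part containing $G_{iy}$, replacing $z_k$ by $y_k$ costs at most $C[|\bG_i||\bw_k|]$. This is $O(L^{-1/2})$ by \eqref{rare} and the Cauchy--Schwarz inequality. The term with $F_{ky}$ is treated symmetrically, and \eqref{virial} follows.

Now let $\psi\ge0$. Stationarity of $\sum\psi(Y_{ik})w_{iy}^2$ gives
\[
[(T+F_{iy}w_{iy})\psi]=[w_{iy}^2\psi]+o(1).
\]
Hence $|[w_{iy}^2\psi]-T[\psi]|\le F[w_{iy}^2\psi]^{1/2}[\psi]^{1/2}+o(1)$. It follows that $[w_{iy}^2\psi]$ lies between two positive multiples of $[\psi]$, up to $o(1)$. The last part of $\pi_i$ lies in $[0,F_0D]$. Thus
\[
c[\psi]-o(1)\le[(\pi_i+\pi_k)\psi]\le C[\psi]+o(1).
\]
Along a further subsequence, $[(\pi_i+\pi_k)\psi]\to\int\psi\,d\Pi$ for a measure $\Pi$. It lies between $c$ and $C$ times the limiting law of $Y_{ik}$.

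By \eqref{rare} and \eqref{virial}, $|\int\psi'\,d\Pi|\le C\sup|\psi|$. The compactly supported measure $\Pi$ therefore has a bounded density, and so does the limiting law of $Y_{ik}$.

Apply this to like pairs, and divide $[0,1]$ into $J$ equal intervals $\Delta_j$. The limiting measures obey
\[
\E\,J\sum_j\mu_\pm(\Delta_j)^2\le J\,{\rm Prob}(|Y|\le1/J)\le C.
\]
Martingale convergence along dyadic $J$ gives densities $U_\pm$ with $\E\int U_\pm^2\le C$. The function $p$ is continuous because translation is continuous in $L^2$.

Finally take $i\in+$ and $k\in-$, so that $Y_{ik}$ has the limiting density $p$. Let $\psi\ge0$ be supported in $(0,\infty)$. The walls contribute nonnegatively to the right-hand side of \eqref{virial}, because $F^{\rm wall}$ is nonincreasing. The unlike forces contribute
\[
\frac Ln\,\E\sum_{i\in+,k\in-}(\nu_i+\nu_k)(-F_{ik,y}),
\]
with $\nu_i=n^{-1}\sum_{l\in-}\psi(Y_{il})\ge0$ and $\nu_k=n^{-1}\sum_{l\in+}\psi(Y_{lk})\ge0$. These weights are differentiable in time, with $\E\dot\nu^2\le C/L^2$, and stationarity gives $\E\,\nu\cL X_{ik}=-\E\,\dot\nu X_{ik}$. By \eqref{corr}, \eqref{rare} and the Cauchy--Schwarz inequality, the contribution is at least
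\[
-\frac{CL}n\,\E\sum_{i\in+,k\in-}\varepsilon_{ik}(|\dot\nu_i|+|\dot\nu_k|)\ge-CL^{-1/2}.
\]
Hence $\int\psi'\,d\Pi\ge0$, and the density of $\Pi$ is nonincreasing on $(0,\infty)$. It lies between $cp$ and $Cp$, which proves the lemma.
\end{proof}

It remains to show that $p(0)=0$. This does not follow directly from \eqref{rare}, since the streams might avoid each other by forming a fine pattern that looks mixed on the scale $L$. The next two subsections exclude such patterns. They play the role of the two-block estimate of hydrodynamic theory \cite{GPV}, but need no reference Gibbs measure.

\subsection{An equation for the coarse-grained density}

Set $\ell=(\ln L)^{2/3}$. Let $K(t,\bq)$ be proportional to $\exp(-\sqrt{1+(t^2+|\bq|^2)/\ell^2})$, normalized to unit integral and periodized in $x$. Then
\[
|\partial_tK|,\ |\nabla K|\le\frac K\ell,\qquad
\int\|K(t,\cdot)\|_2\,dt\le\frac C\ell,\qquad
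\iint K^2\le\frac C{\ell^3}.
\]
Spatial norms refer to the whole cylinder. Fix a stream and use its co-moving coordinates $\bq_i=\br_i-s_iv_0t\be_x$. For one-particle quantities $X_i$ define
\[
\langle X\rangle(t,\bq)=\sum_{i\ {\rm in\ the\ stream}}\int K\big(t-t',\bq-\bq_i(t')\big)X_i(t')\,dt'.
\]
This is an It\^o integral when $X_i$ contains $\dot\bW_i$. Put $u=\langle1\rangle$ and $\hat u=u+\partial_tu$. For large $L$ we have $u/2\le\hat u\le2u$.

\begin{lemma}\label{pde}
There are constants $0<\lambda<\Lambda$ and a random symmetric matrix field $a$, with eigenvalues in $[\lambda,\Lambda]$, such that
\begin{equation}\label{diff}
\partial_t(\hat u-Z)=\nabla\nabla:(a\hat u+E)-\nabla\cdot\langle\bG\rangle .
\end{equation}
Uniformly in $t$, the scalar field $Z$ and matrix field $E$ satisfy $\E(\|Z\|_2^2+\|E\|_2^2)=o(N)$, and $\E\|\langle\bG\rangle\|_1\le CN/L$.
\end{lemma}

\begin{proof}
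Integration by parts in $t'$ gives
\begin{equation}\label{transport}
\partial_t\langle X\rangle+\nabla\cdot\langle\bw X\rangle=\langle\dot X\rangle.
\end{equation}
The like forces contribute $-\nabla\cdot\Sigma^{\rm pot}$ to $\langle\bF\rangle$, where
\[
\Sigma^{\rm pot}=\sum_{i<k}\int dt'\,\beta_{ik}\,\br_{ik}\otimes\br_{ik}\int_0^1K(t-t',\bq-\bq_k-s\br_{ik})\,ds
\]
is the Irving--Kirkwood stress \cite{IK} of the stream. Its eigenvalues lie in $[0,Cu]$, because $K$ changes by at most a factor $e^{D/\ell}$ along a bond.

Let $\Sigma=\Sigma^{\rm pot}+\langle\bw\otimes\bw\rangle$. Use \eqref{transport} with $X=1$ and $X=\bw$, and eliminate $\langle\bw\rangle$:
\[
\partial_t\hat u=\nabla\nabla:\Sigma-\nabla\cdot\langle\bG\rangle-\sigma\nabla\cdot\langle\dot\bW\rangle .
\]
To remove the noise, define
\[
Z(t)=-\sigma\int_{-\infty}^te^{(t-t')\Delta}\,\nabla\cdot\langle\dot\bW\rangle(t')\,dt'.
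\]
For any $\varphi\in L^2$ we have $\int_0^\infty\|\nabla e^{s\Delta}\varphi\|_2^2\,ds\le\frac12\|\varphi\|_2^2$. The It\^o isometry and Minkowski's inequality then give
\[
\E\|Z\|_2^2\le CN\Big(\int\|K(t,\cdot)\|_2\,dt\Big)^2\le CN/\ell^2.
\]
Moreover, $\partial_t(\hat u-Z)=\nabla\nabla:(\Sigma-Z\,{\rm Id})-\nabla\cdot\langle\bG\rangle$.

We now compare $\Sigma$ with $u$. For a unit vector $\be$ put $w_e=\bw\cdot\be$ and $k_e=\langle w_e^2\rangle$. With $X=w_e^2$, the right-hand side of \eqref{transport} is
\[
-2k_e+2\langle F_ew_e\rangle+\sigma^2u+2\sigma\langle w_e\dot W_e\rangle.
\]
The left-hand side is at most $\langle(1+|\bw|)w_e^2\rangle/\ell$ in absolute value. Therefore
\begin{gather*}
|2k_e-\sigma^2u|\le k_e+2F\sqrt{k_eu}+e_0,\\
e_0=2\sigma|\langle\bw\otimes\dot\bW\rangle|+\big\langle(1+|\bw|)^3\ind_{\{1+|\bw|>\ell\}}\big\rangle .
\end{gather*}
Young's inequality gives $cu-Ce_0\le k_e\le Cu+Ce_0$. The It\^o isometry and the Gaussian tails give
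\[
\E\|e_0\|_2^2\le CN\ell^{-3}+CN^2e^{-c\ell^2}=o(N),
\]
since $\ell^2\gg\ln L$.

Define $a$ by truncating the eigenvalues of $\Sigma/\hat u$ to a suitable interval $[\lambda,\Lambda]$. Then $E=\Sigma-a\hat u-Z\,{\rm Id}$ satisfies $|E|\le C(e_0+|Z|)$. The bound on $\langle\bG\rangle$ follows from \eqref{rare}.
\end{proof}

Write $u_\pm$ for the two coarse-grained densities. Let $O_\delta(t)$ be the set of points, in the laboratory frame, where both are at least $\delta$.

\begin{lemma}\label{overlap}
For each fixed $\delta>0$, its area satisfies $\E|O_\delta(t)|=o(N)$.
\end{lemma}

\begin{proof}
By stationarity take $t=0$. Let $\cA_h$ be the set of points $\br$ for which each stream contains a walker $j$ with $|\br_j-\br|\le h$ and $|\bw_j|\le h$.

First take $h_0=\min(D/3,w_*)$. The set where $m(\br)>L^{1/2}$ has area at most $CNL^{-1/2}$. Any other point of $\cA_{h_0}$ lies within $h_0$ of an unlike pair with $\varepsilon_{ik}\ge cL^{-1/2}$. By \eqref{rare}, $\E|\cA_{h_0}|\le CNL^{-1/2}$.

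Next let $h\ge1$. Condition on a state at time $0$ with $\br\in\cA_h$, and choose two walkers as in the definition. On the time interval $[0,h]$, replace their forces by the constants $(\br-\bz_j(0))/h-s_jv_0\be_x$. These are bounded independently of $h$. By Girsanov's theorem, the modified law has a density with second moment at most $e^{Ch}$ with respect to the true law.

Under the modified law, the two vectors $(\bz_j(h)-\br,\bw_j(h))$ are independent and Gaussian. Their means are bounded, and their covariances have eigenvalues in $[c,Ch]$. The event that $\br\in\cA_{h_0}$ at time $h$ thus has probability at least $ch^{-4}$. By the Cauchy--Schwarz inequality, its true probability is at least $e^{-Ch}$. Integrating over $\br$ and using stationarity, we get
\[
\E|\cA_h|\le e^{Ch}NL^{-1/2}.
\]
For $h=(\ln L)^{5/6}$ this is $o(N)$.

Each walker contributes to $u_\pm(0,\cdot)$ a probability density whose mean distance from $\br_j(0)$ has expectation at most $C\ell$. Discard the contributions made at distances above $h$, and those of walkers with $|\bw_j(0)|>h$. The discarded mass has expectation at most $CN\ell/h=o(N)$. At every point of $O_\delta\setminus\cA_h$ the discarded density is at least $\delta$. This set therefore also has mean area $o(N)$.
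\end{proof}

\subsection{Separation of the streams}

We use two results on parabolic equations. Let $B_r$ be the disc of radius $r$, let $\mathcal Q=(0,2)\times B_1$, and let $\Gamma\subset\mathcal Q$ be measurable. Consider
\[
\partial_t\varphi^++\sup_{a'}a':\nabla\nabla\varphi^+=-\ind_\Gamma,\qquad
\partial_t\varphi^-+\inf_{a'}a':\nabla\nabla\varphi^-=-\ind_\Gamma,
\]
with zero data at $t=2$ and on $\partial B_1$. Here $a'$ ranges over symmetric matrices with eigenvalues in $[\lambda,\Lambda]$.

\begin{enumerate}
\item[(K1)] There are solutions $\varphi^\pm\ge0$ with $\|\varphi^\pm\|_{W^{1,2}_5(\mathcal Q)}\le C|\Gamma|^{1/5}$ \cite[Theorem 1.1]{DKL}. This norm controls one time derivative and two space derivatives in $L^5$. By Sobolev embedding, it also controls $\sup(|\varphi^\pm|+|\nabla\varphi^\pm|)$.
\item[(K2)] For each $\gamma>0$ there is $c_\gamma>0$, depending only on $\gamma,\lambda,\Lambda$, with the following property. If $\Gamma\subset(1,2)\times B_{1/2}$ and $|\Gamma|\ge\gamma$, then $\varphi^-(0,\cdot)\ge c_\gamma$ on $B_{1/2}$. This is the lower bound for supersolutions of linear equations with measurable coefficients \cite{Kr,Lin}; see also \cite[Theorem 2.1]{Kr2}.
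\end{enumerate}

Equation \eqref{diff} holds for each realization, so $\Gamma$ may depend on the whole trajectory.

\begin{lemma}\label{sep}
$p(0)=0$.
\end{lemma}

\begin{proof}
Divide the corridor into $J\times J$ equal cells, which move with the stream under consideration. Put $S=(1+\alpha)L/J$. Around the center of a cell, measure lengths in units of $S$ and times in units of $S^2$, and extend all fields periodically in $x$. The cell then lies in $B_{1/2}$ and has area $\alpha/(1+\alpha)^2$. Equation \eqref{diff} keeps its form, with $\langle\bG\rangle$ replaced by $S\langle\bG\rangle$. In these units define the error of the cell,
\[
\mathcal R=\|Z(0)\|_{L^2(B_1)}+\|Z\|_{L^2(\mathcal Q)}+\|E\|_{L^2(\mathcal Q)}+S\|\langle\bG\rangle\|_{L^1(\mathcal Q)} .
\]
The discs have bounded overlap. By Lemma~\ref{pde}, the average over cells satisfies
\begin{equation}\label{err}
J^{-2}\sum_{\rm cells}\E\,\mathcal R\le\frac{CN}{J^2SL}+o(1)\le\frac CJ+o(1).
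\end{equation}
Here and below $C$ is independent of $J$, and $o(1)$ refers to $L\to\infty$ at fixed $J$.

\emph{Step 1: the density does not concentrate.} Take $J=1$ and $M>1$. Let $\Gamma$ be the part of $(\frac12,\frac32)\times{\rm cell}$ where $u>M$. Conservation of mass gives $|\Gamma|\le C/M$. Let $\zeta\in C_c^\infty(\mathcal Q)$ be nonnegative and equal to one on $(\frac12,\frac32)\times B_{1/2}$. By (K1),
\[
(\partial_t+a:\nabla\nabla)(\zeta\varphi^+)\le-\ind_\Gamma+CM^{-1/5}.
\]
Testing \eqref{diff} with $\zeta\varphi^+$ gives $\iint_\Gamma\hat u\le CM^{-1/5}(1+\mathcal R)$. Take expectations and use stationarity. In the original units, the result is
\begin{equation}\label{ui}
\E\int_{\rm corridor}u(0,\bq)\,\ind_{\{u>M\}}\,d\bq\le CM^{-1/5}N .
\end{equation}

\emph{Step 2: occupied cells have few holes.} Now let $J$ be arbitrary, and fix $\delta,\gamma>0$. Call a cell \emph{occupied} if the mean of $u(0,\cdot)$ over it is at least $\delta$. Its \emph{holes} form the set $\Gamma\subset(1,2)\times{\rm cell}$ where $u<\delta'$, with $\delta'$ chosen below.

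The function $\psi=(\varphi^-)^2$ vanishes, together with its gradient, on the lateral boundary. It also satisfies
\[
(\partial_t+a:\nabla\nabla)\psi\ge-2\varphi^-\ind_\Gamma\ge-C\ind_\Gamma.
\]
Testing \eqref{diff} with it yields
\[
\int_{B_1}\hat u(0)\psi(0)\le C\iint_\Gamma\hat u+C\mathcal R\le C\delta'+C\mathcal R .
\]
Suppose that the cell is occupied and that holes fill more than a fraction $\gamma$ of $(1,2)\times{\rm cell}$. By (K2), the left-hand side is then at least $c(\gamma)\delta$. Choose $\delta'=c(\gamma)\delta/(2C)$, which is independent of $J$ and $L$. Every such cell has $\mathcal R\ge\delta'$.

By \eqref{err} and Markov's inequality, the holes of occupied cells fill on average at most a fraction
\begin{equation}\label{holes}
\gamma+\frac C{J\delta'}+o(1)
\end{equation}
of $(S^2,2S^2)\times{\rm corridor}$.

\emph{Step 3: the streams slide past each other.} Let $f_j^\pm$ be the fraction of occupied cells in row $j$. In the laboratory frame, the two unions of occupied cells move with velocities $\pm v_0\be_x$. The fraction of the corridor covered by both is periodic in time, with period $L_x/(2v_0)\ll S^2$. Its mean over a period is $J^{-1}\sum_jf_j^+f_j^-$.

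A point covered by both lies in a hole or in $O_{\delta'}(t)$. Lemma~\ref{overlap} and \eqref{holes} therefore give
\begin{equation}\label{rows}
\E\,J^{-1}\sum_jf_j^+f_j^-\le2\gamma+\frac C{J\delta'}+o(1).
\end{equation}

Let $\bar u_j^\pm$ and $t_j^\pm$ be the means of $u_\pm$ and $u_\pm\ind_{\{u_\pm>M\}}$ over row $j$ at time $0$. Then $\bar u_j^\pm\le\delta+Mf_j^\pm+t_j^\pm$, and so
\[
\min(\bar u_j^+,1)\min(\bar u_j^-,1)\le2\delta+t_j^++t_j^-+M^2f_j^+f_j^- .
\]
Average over $j$ and apply \eqref{ui} and \eqref{rows}. Smoothing moves mass by a mean distance $O(\ell)\ll L$. As $L\to\infty$, the $\bar u_j^\pm$ therefore converge jointly in law to the means of $\rho U_\pm/2$ over the intervals $\Delta_j$. Letting next $J\to\infty$, we obtain
\[
\E\int_0^1\min\Big(\frac{\rho U_+}2,1\Big)\min\Big(\frac{\rho U_-}2,1\Big)dy\le2\delta+CM^{-1/5}+2M^2\gamma .
\]
Finally let $\gamma\to0$, then $M\to\infty$ and $\delta\to0$. It follows that $U_+U_-=0$ almost everywhere, almost surely.
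\end{proof}

Lemmas~\ref{mono} and \ref{sep} show that $p=0$ on $(0,\infty)$. Hence $\E\,\mathcal I\to\int_0^\infty p\,dY=0$, and \eqref{inv} completes the proof of Theorem~\ref{main}.

\subsection{Exact solution for fast walkers}

We now prove Theorem~\ref{fast}. Fix $N$ and $L$. By \eqref{lyap}, the stationary laws of $(\br_i,\bw_i)_{i\le N}$ are tight as $v_0\to\infty$.

Let $\psi$ be a smooth compactly supported function of all the $y_j$ and $w_{jy}$. Apply $\E\cL=0$ to $\psi\exp(2\pi{\rm i}lx_{ik}/L_x)$, with an integer $l\ne0$. This gives
\[
v_0(\xi_i-\xi_k)\,\E\big[\psi\,e^{2\pi{\rm i}lx_{ik}/L_x}\big]=O(1).
\]
In any limiting law, each $x_{ik}$ is thus uniform and independent of the transverse variables.

The force \eqref{orig} is a bounded function of $\br_{ik}$, $\bv_i/v_0$ and $\bv_k/v_0$. Its discontinuities have probability zero in the limiting law. In the limit of the identity $\E\cL\psi=0$, we may therefore replace $F_{ik,y}$ by its average over $x_{ik}$ at the desired velocities. The anisotropic part of the repulsion is odd in $x_{ik}$ and drops out. The average is
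\[
-\mathcal U'(y_{ik})-\frac{s_i-s_k}2\,\frac\chi{L_x}\sqrt{(D^2-y_{ik}^2)_+},
\qquad
\mathcal U(y)=\frac B{2L_x}\int_{-L_x/2}^{L_x/2}f(d)\,dx .
\]
Introduce the smoothed step $\Xi(y)=\frac2{\pi D^2}\int_{-\infty}^y\sqrt{(D^2-s^2)_+}\,ds$. The averaged forces derive from the energy
\[
\mathcal H=\sum_{i<k}\mathcal U(y_{ik})+\frac{TP}N\sum_{i\in+,k\in-}\Xi(y_{ik})\ \ge0,
\]
since $TP/N=\pi\chi D^2/(2L_x)$.

By Echeverr\'{\i}a's theorem \cite{Ech}, the limiting transverse law is invariant for the Langevin dynamics in the potential $\mathcal H+\sum_iV(y_i)$. That dynamics has a unique invariant law. Its position marginal is
\begin{equation}\label{gibbs}
\mu(dy_1\cdots dy_N)\propto e^{-\mathcal H/T}\prod_ie^{-V(y_i)/T}dy_i .
\end{equation}

Because $\Xi(y)+\Xi(-y)=1$, we have
\[
\sum_{i\in+,k\in-}\Xi(y_{ik})=\sum_{i\in+}\ \sum_{k=1}^N\Xi(y_{ik})-\frac{n^2}2 .
\]
Condition on the unlabeled positions $y_{(1)}<\dots<y_{(N)}$, and put $R_j=\sum_k\Xi(y_{(j)}-y_{(k)})$. The repulsion and the walls do not depend on the labels. The $n$-element set $\mathcal S$ of ranks held by the $+$ stream therefore has probability
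\begin{equation}\label{fermi}
{\rm Prob}(\mathcal S)\propto\exp\Big(-\frac PN\sum_{j\in\mathcal S}R_j\Big).
\end{equation}
This is the canonical distribution of free fermions on levels $R_j$. The levels are nondecreasing, so exchanging two labels proves the asserted monotonicity.

For equally spaced levels, \eqref{fermi} is the known stationary measure of the asymmetric exclusion process with reflecting ends \cite{SS,BaBo}. Energies that count wrongly ordered pairs also underlie phase separation in the ABC model \cite{ABC}.

Now let $L\to\infty$. Denote by $\mu_0$ the product measure \eqref{gibbs} with $\mathcal H=0$. Its one-particle density is at most $C/L$ and is symmetric about $L/2$. The measure $\mu$ minimizes the sum of the relative entropy with respect to $\mu_0$ and the mean of $\mathcal H/T$.

Compare it with $\mu_0$ conditioned on the $+$ stream lying below $L/2$ and the $-$ stream above. This trial measure has relative entropy $N\ln2$. Its mean energy is at most $CN^2/(L_xL)\le CN$, because $\int\mathcal U\le C/L_x$ and only pairs with $|y_{ik}|<D$ contribute chirality energy. Hence
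\begin{equation}\label{entropy}
{\rm Ent}(\mu|\mu_0)+\E_\mu\mathcal H/T\le CN.
\end{equation}
Since $\Xi\ge\frac12$ for wrongly ordered pairs, $\E_\mu\mathcal I\le C/P$. Together with \eqref{inv}, this settles the case $P_0=\infty$.

Suppose that $P_0<\infty$. Relative entropy with respect to a product measure is superadditive. Averaging over all pairings of the walkers in \eqref{entropy} shows that the mean two-particle relative entropy is bounded. The event $|y_{ik}|<D$ has $\mu_0$-probability $O(1/L)$. By the entropy inequality, its $\mu$-probability, averaged over pairs, is $O(1/\ln L)$. Consequently,
\[
\sum_j|R_j-j+\tfrac12|=o(N^2)\quad\text{in probability}.
\]
Replacing $R_j$ by $j-\frac12$ thus changes all probabilities \eqref{fermi} by factors $e^{o(N)}$.

After this replacement, the occupations are independent Bernoulli variables with means
\[
p_j=\big[1+e^{P(j-n-1/2)/N}\big]^{-1},
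\]
conditioned to have sum $n$. The unconditioned sum is unimodal and symmetric about $n$, so the condition has probability at least $1/(N+1)$. By Hoeffding's inequality, any fixed deviation of $\Phi$ from $N^{-1}\sum_j|2p_j-1|$ has probability at most $e^{-cN}$ for large $N$. This bound survives the factors $e^{o(N)}$. Finally,
\[
\frac1N\sum_j|2p_j-1|\to2\int_0^{1/2}\tanh\frac{P_0s}2\,ds=\frac4{P_0}\ln\cosh\frac{P_0}4 ,
\]
which completes the proof of Theorem~\ref{fast}.

\section{Comparison with earlier simulations and qualitative theory}

Both lines $\chi_*(\rho)$ and $\chi_{**}(\rho)$ of Ref.~\cite{BAB} diverge as $\rho\to0$. They predict that a sufficiently dilute crowd loses its order at any fixed chirality, and the estimates behind them apply equally to the reciprocal model. Theorem~\ref{main} shows that, under (a) or (b), this prediction fails for the infinite stationary system. A single value of $\chi$ produces two lanes at all densities. In the terminology of Ref.~\cite{BHRW}, the rescaled profiles form strong lanes at fixed positive noise.

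Condition (b) allows a repulsion much stronger than the chirality. Take the values of Ref.~\cite{BAB}: $A=2.1\,{\rm m/s^2}$, $B=0.3\,$m, $R=0.2\,$m and $D=4\,$m, and truncate $f$ at $D_0=3\,$m. Then $f(0)\approx8.0\,{\rm m/s^2}$ and
\[
I(y)\le f(0)\,|y|K_0(|y|/B)\le1.12\,{\rm m^2/s^2},
\]
where $K_0$ is the modified Bessel function. For $|y|\ge1\,$m the middle expression is below $0.2\,{\rm m^2/s^2}$. Hence $\chi_c<0.29\,{\rm m/s^2}/(1+\vartheta)$, which is less than four percent of the peak repulsion. The two-lane example in Ref.~\cite{BAB} has $\chi=0.15\,{\rm m/s^2}$. We have not estimated $v_c$ numerically, and we do not claim that ordinary walking speeds exceed it.

In the regime of Theorem~\ref{fast}, the lines of constant order parameter at fixed $N$ and $\alpha$ are
\begin{equation}\label{level}
\chi=\frac{P\sigma^2\tau}{\pi D^2}\sqrt{\frac\alpha N}\;\frac1{\sqrt\rho}.
\end{equation}
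They have the same density dependence as $\chi_{**}$, but describe a smooth crossover whose prefactor vanishes as $N^{-1/2}$. Equation \eqref{level} does not account for the fitted values of $Q$, which decrease with $\alpha$. The limit $v_0\to\infty$ removes the collision-induced lateral diffusion that nucleates narrow lanes \cite{KGW,BBR}, so quantitative agreement with those simulations should not be expected.

\section{Conclusion}

We have proved macroscopic two-lane order for a noisy, inertial, off-lattice model of chiral counterflow, at arbitrary density. The repulsion between like walkers enters only through the positivity and boundedness of its stress, so no equation of state is needed. For the original forces of Ref.~\cite{BAB} and large, distinct walking speeds, we have found the stationary transverse distribution and the crossover function \eqref{cross}, which has no fitted constant.

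Two questions remain open. Theorem~\ref{main} relies on the modifications listed in Section 2, and the thermodynamic limit of the unmodified model at finite speed is not covered. Also, $\chi_c$ is only a sufficient threshold. Theorem~\ref{fast} suggests that every $\chi>0$ orders a wide enough corridor, but we have not proved this at finite speed with strong repulsion between the streams.

\end{document}
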